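\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\GM}{\operatorname{GM}}
\newcommand{\DA}{{\rm DASASM}}
\newcommand{\TS}{{\rm TSASM}}
\newenvironment{Proof}{\noindent{\bf Proof}\ \ }{\hfill$\Box$\medskip}

\begin{document}

\title{Pfaffian identities for the remaining symmetry classes\\
of alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Pfaffian formula for the number of alternating sign matrices
of even order that are symmetric in both diagonals. To our knowledge this
was the only case, among the eight symmetry classes, for which no exact
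enumeration was known. A second Pfaffian counts totally symmetric
alternating sign matrices. Both formulae record the numbers of nonzero
entries on and off the diagonals, and both are limits of multivariate
identities for square ice with two reflecting walls. It follows that every
symmetry class can be counted in polynomial time. We also determine the
sizes of the two classes up to a factor $e^{o(N)}$, where $N$ is the order,
and show that one third of the diagonal entries of a large random member
of either class are nonzero.
\end{abstract}

\section{Introduction}

The product
\begin{equation}
\prod_{j=0}^{N-1}\frac{(3j+1)!}{(N+j)!}
\end{equation}
counts the alternating sign matrices (ASMs) of order $N$. These are the
$N\times N$ matrices whose rows and columns have all their partial sums in
$\{0,1\}$ and have total $1$. The formula was conjectured by Mills, Robbins
and Rumsey~\cite{MRR83} and proved by Zeilberger~\cite{Z96} and
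Kuperberg~\cite{K96}. The symmetry group of the square has eight conjugacy
classes of subgroups, and in the 1980s Robbins and
Stanley~\cite{R00,S86} posed the problem of counting the ASMs fixed by each
of them.

For vertical symmetry, for vertical and horizontal symmetry, and for
half-turn and quarter-turn symmetry, the answers are again products. They
were established by Kuperberg~\cite{K02}, Okada~\cite{O06}, and Razumov and
Stroganov~\cite{RS06}. For diagonally and antidiagonally symmetric ASMs
(DASASMs) of odd order, Behrend, Fischer and Konvalinka~\cite{BFK17} proved
that
\begin{equation}
|\DA(2n+1)|=\prod_{j=0}^{n}\frac{(3j)!}{(n+j)!}.
\end{equation}
In the three other cases the numbers have large prime factors. For
diagonally symmetric ASMs, Behrend, Fischer and Koutschan~\cite{BFK23}
found a Pfaffian, which for even order $2n$ may be written
\begin{equation}
\Pf_{0\le i,j<2n}\left([x^iy^j]\,\frac{(y-x)(2+xy)}{(1-xy)(1-x-y)}\right).
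\end{equation}
For totally symmetric ASMs (TSASMs), which exist only in odd order,
Li\'enardy and Walmsley Hagendorf~\cite{LW} obtained a multiple contour
integral through a connection with the open XXZ chain. For DASASMs of even
order, whose numbers begin $2,8,52,568,10436$~\cite{R00,BH95}, we know of
no earlier formula, proved or conjectured.

Our first main result settles this last case. Let $A,B,C$ be power series in
$x$ and $y$, with $A$ and $B$ antisymmetric. Put
\begin{equation}
{\cal K}(x,y)=\begin{pmatrix}A(x,y)&C(x,y)\\-C(y,x)&-B(x,y)\end{pmatrix},
\qquad
\Pf_n[A,B,C]=\Pf_{0\le i,j<n}\big([x^iy^j]\,{\cal K}(x,y)\big).
\label{Eq-K}
\end{equation}
This is the Pfaffian of a $2n\times2n$ matrix made up of $2\times2$ blocks.
To a DASASM $M$ of order $2n$ assign a factor $r$, $s$ or $t$ for each
nonzero entry $M_{ij}$ with $i\le n$ and with $i<j<2n+1-i$, $j=i$ or
$j=2n+1-i$, respectively. Let $D_n(r,s,t)$ be the sum of the resulting
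weights, so that $|\DA(2n)|=D_n(1,1,1)$.

\begin{Proposition}
Let $E=(1-rx)(1-ry)-xy$. Then for all $n\ge1$
\begin{multline}
D_n(r,s,t)=\Pf_n\bigg[\,r(y-x)\Big(\frac1E+\frac1{1-xy}\Big),\
\frac{y-x}{E\,(1-xy)},\\
\frac{s\,(1+(1-r)x)}{E}+\frac{t\,(1-x)}{1-xy}\,\bigg].
\label{Eq-D}
\end{multline}
\label{Prop-D}
\end{Proposition}

The same method applies to total symmetry. To a TSASM $M$ of order $N=2m+1$
assign a factor $r$ for each nonzero $M_{ij}$ with $i<j\le m$, and a factor
$s$ for each nonzero $M_{ii}$ with $i\le m$. Let $T_N(r,s)$ be the sum of
these weights. Our second main result is the following.

\begin{Proposition}
Let $F=(1-x-y)^2-r^2xy$. Then for all $n\ge1$
\begin{align*}
T_{4n+1}&=\Pf_n\bigg[\frac{r(y-x)(1-x-y)}F,\ \frac{y-x}F,\
\frac{s\,(1-x-(1-r)y)}F\bigg],\\
T_{4n+3}&=\Pf_n\bigg[\frac{r(y-x)(1+r^2-x-y)}F,\ \frac{y-x}F,\
\frac{s\,(1+r-(1+r-r^2)x-y)}F\bigg].
\end{align*}
\label{Prop-T}
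\end{Proposition}

Every symmetry class of ASMs is therefore counted by a product or by a single
explicit Pfaffian. The new Pfaffians also give asymptotic information.

\begin{Proposition}
Let $\kappa=3\sqrt3/4$. As $N\to\infty$ through even and odd values,
respectively,
\begin{equation}
|\DA(N)|=\kappa^{N^2/4}\,3^{N/4}\,e^{o(N)},\qquad
|\TS(N)|=\kappa^{N^2/8}\,(2/3)^{N/4}\,e^{o(N)}.
\label{Eq-asy}
\end{equation}
For a uniformly random member of either class, the proportion of the entries
on the two diagonals that are nonzero tends to $1/3$ in probability.
\label{Prop-asy}
\end{Proposition}

The point of (\ref{Eq-asy}) is the second factor in each formula. For the
leading term, and for conjectures on the asymptotics of symmetry classes,
see~\cite{BFK23}. We do not determine the factors $e^{o(N)}$.

Our starting point is the treatment by Hamel and King~\cite{HK07} of ASMs
with prescribed line sums, with and without a U-turn boundary. In
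particular they cut an ASM into two pieces with complementary line sums.
Here the pieces are symmetric matrices, and the weights are general
six-vertex weights instead of the free-fermionic ones for which their sums
factorise. The proofs follow the interpolation method of Korepin and
Izergin~\cite{Ko82,I87}, as adapted to reflecting boundaries
in~\cite{T98,K02}. The weights on the diagonal are those used
in~\cite{BFK17,BFK23}, and a model for TSASMs of the kind used below occurs
in~\cite{LW}. The Pfaffian for a single diagonal wall is due
to~\cite{BFK23} and to Garbali, de Gier, Mead and Wheeler~\cite{GGMW}.
When the diagonals are required to vanish, our Pfaffians split into two
factors, in agreement with Kuperberg's results for that
situation~\cite{K02}. The new ingredient is the $2\times2$ kernel, whose
off-diagonal entry couples these two factors.

Section~\ref{sec:background} collects the facts that we need about symmetric
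matrices, square ice and Pfaffians. Sections~\ref{sec:D} and~\ref{sec:T}
treat DASASMs and TSASMs. Each contains a multivariate identity and an
example, and then deduces Proposition~\ref{Prop-D} or~\ref{Prop-T}.
Section~\ref{sec:asy} compares the Pfaffians with block Toeplitz
determinants and proves Proposition~\ref{Prop-asy}.

\section{Background}
\label{sec:background}

\subsection{Symmetric matrices with prescribed row sums}

For $\epsilon\in\{0,1\}^n$ let ${\cal S}^\epsilon$ be the set of $n\times n$
matrices $X$ such that:

\medskip
\begin{tabular}{rl}
S1& $X_{ij}=X_{ji}$ for all $i,j$;\\
S2& $X_{i1}+\cdots+X_{ij}\in\{0,1\}$ for all $i,j$;\\
S3& $X_{i1}+\cdots+X_{in}=\epsilon_i$ for all $i$.
\end{tabular}
\medskip

\noindent
Fix $\eta$ with $\sin4\eta\ne0$, and write
\begin{gather*}
a(u)=\sin(\eta+u),\qquad b(u)=\sin(\eta-u),\qquad c=\sin2\eta,\\
\ell(\theta)=\sin(\eta/2+\theta),\qquad m(\theta)=\cos(\eta/2+\theta).
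\end{gather*}
Given $\theta_1,\ldots,\theta_n$ and $\sigma$, the weight of $X$ is the
product of the following factors over all $i\le j$. A diagonal entry
$X_{ii}$ contributes $\sigma$ if it is nonzero and $\ell(\theta_i)$ if it is
zero. For $i<j$ a nonzero entry contributes $c$. A zero entry contributes
$a(\theta_i+\theta_j)$ if $\sum_{k<j}X_{ik}=\sum_{k<i}X_{kj}$, and
$b(\theta_i+\theta_j)$ otherwise. In the compass point notation
of~\cite{HK07}, the first kind of zero is $NE$ or $SW$ and the second is $NW$
or $SE$. Let $\Psi_\epsilon$ be the total weight of ${\cal S}^\epsilon$, and
put
\[
\Psi(\theta_1,\ldots,\theta_n;\sigma)=\sum_\epsilon\Psi_\epsilon\,
\ket{\epsilon}\ \in({\mathbb C}^2)^{\otimes n}.
\]
We call the tensor factors bits. The bilinear form for which the vectors
$\ket\epsilon$ are orthonormal is written $\langle\ ,\ \rangle$, and $J$
denotes the operator that changes every bit.

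Define operators on one and on two bits by
\begin{gather*}
K(\theta)\ket0=\ell(\theta)\ket0+\sigma\ket1,\qquad
K(\theta)\ket1=\ell(\theta)\ket1+\sigma\ket0,\\
V(u)\ket{00}=a(u)\ket{00}+c\ket{11},\qquad
V(u)\ket{11}=a(u)\ket{11}+c\ket{00},\\
V(u)\ket{01}=b(u)\ket{01},\qquad V(u)\ket{10}=b(u)\ket{10}.
\end{gather*}
Subscripts indicate the bits on which they act. Attach $K_i(\theta_i)$ to
position $(i,i)$, and $V_{ij}(\theta_i+\theta_j)$ to position $(i,j)$ for
$i<j$. Then $\Psi$ is obtained by applying all these operators to
$\ket{0\cdots0}$, in any order in which $(i,j)$ precedes $(i',j')$ whenever
$i\le i'$ and $j\le j'$. Indeed, the operators acting on bit $i$ then read
row $i$ of $X$ from left to right, and that bit stores the current partial
sum.

\subsection{Exchange and freezing}

Let $R(\delta)$ be the operator on two bits that fixes $\ket{00}$ and
$\ket{11}$, and acts on the span of $\ket{01}$ and $\ket{10}$ by
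\[
\frac1{\sin(2\eta+\delta)}
\begin{pmatrix}c&-\sin\delta\\-\sin\delta&c\end{pmatrix}.
\]
It is symmetric, it commutes with $J$, and $R(\delta)R(-\delta)=1$. Write
$R_i$ for its action on bits $i$ and $i+1$. The next lemma rests on the
Yang--Baxter equation and the reflection equation~\cite{Sk88,VG93}. We
verify both in our conventions.

\begin{Lemma}
$R_i(\theta_i-\theta_{i+1})\,\Psi(\ldots,\theta_i,\theta_{i+1},\ldots)
=\Psi(\ldots,\theta_{i+1},\theta_i,\ldots)$.
\label{Lem-ex}
\end{Lemma}

\begin{Proof}
Let $G$ be either of the operators
\[
G_1=V_{23}(\theta_2+\theta_3)V_{13}(\theta_1+\theta_3),\qquad
G_2=K_2(\theta_2)V_{12}(\theta_1+\theta_2)K_1(\theta_1).
\]
Let $G'$ be obtained from $G$ by interchanging $\theta_1$ and $\theta_2$, and
put $R=R_1(\theta_1-\theta_2)$. We claim that $\Theta=RG-G'R$ vanishes.

Set $v(\alpha,\alpha')=\sin\alpha\,\ket{01}+\sin(2\eta-\alpha')\ket{10}$. The
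addition formulae give $R(\alpha-\alpha')v(\alpha,\alpha')=v(\alpha',\alpha)$.
With $a_i=a(\theta_i+\theta_3)$ and $b_i=b(\theta_i+\theta_3)$ we have
$G_1\ket{001}=b_1b_2\ket{001}$ and
\[
G_1\ket{000}=a_1a_2\ket{000}
+c\,v(\eta+\theta_1+\theta_3,\eta+\theta_2+\theta_3)\otimes\ket1.
\]
With $a,b$ evaluated at $\theta_1+\theta_2$, and $\ell_i=\ell(\theta_i)$, we
have $c\ell_1+b\ell_2=a\sin(3\eta/2-\theta_2)$, and hence
\begin{equation}
G_2\ket{00}=a\ell_1\ell_2\ket{00}+(\sigma^2b+c\ell_1\ell_2)\ket{11}
+\sigma a\,v(\eta/2+\theta_1,\eta/2+\theta_2).
\label{Eq-G2}
\end{equation}
Thus $\Theta$ kills the basis vectors beginning with $00$. It commutes with
$J$, so it also kills those beginning with $11$.

Let $P$ interchange the first two bits. Then $G^T=PG'P$, and so
$\Theta^T=-P\Theta P$. Hence the rows of $\Theta$ beginning with $00$ or $11$
vanish as well. For $G_1$, the quantity $\epsilon_1+\epsilon_2-\epsilon_3$ is
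conserved, so the remaining entries do not change the third bit. In both
cases $\Theta$ therefore consists of $2\times2$ blocks indexed by $01$ and
$10$, and $\Theta^T=-P\Theta P$ forces each block to have the form
${\rm diag}(e,-e)$. For $G_2$, commutation with $J$ gives $e=0$. For $G_1$
with third bit $0$,
\[
e=\frac{c\,\big(a_1b_2-a_2b_1-c\sin(\theta_1-\theta_2)\big)}
{\sin(2\eta+\theta_1-\theta_2)}=0,
\]
and the other block follows on applying $J$. This proves the claim.

Now order the operators defining $\Psi$ so that those acting on bits $i$ and
$i+1$ occur in consecutive groups: first $(k,i),(k,i+1)$ for each $k<i$, then
$(i,i),(i,i+1),(i+1,i+1)$, and then $(i,k),(i+1,k)$ for each $k>i+1$. By the
claim, $R_i$ passes through each group and interchanges $\theta_i$ with
$\theta_{i+1}$ in it. Finally $R_i$ fixes $\ket{0\cdots0}$.
\end{Proof}

\begin{Lemma}
The vector $\Psi=\Psi(\theta_1,\ldots,\theta_n)$ has the following properties.
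\begin{itemize}
\item[\rm F0] $\Psi_{(0,\epsilon)}=\ell(\theta_1)
\prod_{j>1}a(\theta_1+\theta_j)\ \Psi_\epsilon(\theta_2,\ldots,\theta_n)$.
\item[\rm F1] If $\theta_1=-\eta/2$, then
$\Psi=\sigma\prod_{j>1}b(\theta_1+\theta_j)\
\ket1\otimes\Psi(\theta_2,\ldots,\theta_n)$.
\item[\rm F2] If
\begin{equation}
\theta_1=\phi-\eta/2,\qquad\theta_2=-\phi-\eta/2,
\label{Eq-curve}
\end{equation}
then
\[
\Psi=c\,(\sigma^2-\sin^2\phi)\prod_{j>2}b(\theta_1+\theta_j)b(\theta_2+\theta_j)\
\ket{11}\otimes\Psi(\theta_3,\ldots,\theta_n).
\]
\end{itemize}
\end{Lemma}

\begin{Proof}
By S1 and S2 the first row contains no $-1$. If its sum is $0$ it therefore
vanishes, which gives F0. In F1 we have $\ell(\theta_1)=0$, so the first row
must be $(1,0,\ldots,0)$. In F2 we have $a(\theta_1+\theta_2)=0$ and
$b(\theta_1+\theta_2)=c$, so (\ref{Eq-G2}) equals
$c(\sigma^2-\sin^2\phi)\ket{11}$. For each $j>2$ the operators $V_{1j}$ and
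$V_{2j}$ then act on two unequal bits.
\end{Proof}

We write ${\cal H}_d$ for the space of homogeneous polynomials of degree $d$
in $\cos\theta$ and $\sin\theta$. It consists of the entire functions $f$
with $f(\theta+\pi)=(-1)^df(\theta)$ and $f=O(e^{d|{\rm Im}\,\theta|})$. In
particular ${\cal H}_{d-2}\subset{\cal H}_d$. An element of ${\cal H}_d$ is
determined by its values at $d+1$ points that are distinct modulo $\pi$.

\subsection{Pfaffians}

For functions $A,B,C$ of two variables, with $A$ and $B$ antisymmetric,
define ${\cal K}$ by (\ref{Eq-K}). Let
\[
\Pi(x_1,\ldots,x_n)=\Pf_{1\le i,j\le n}\big({\cal K}(x_i,x_j)\big),
\]
and abbreviate $C(x_i,x_j)$ to $C_{ij}$, and similarly for $A$ and $B$. We
use four properties.
\begin{itemize}
\item[P1] $\Pi$ is symmetric in $x_1,\ldots,x_n$.
\item[P2] Replacing $A,B,C$ by $g(x)g(y)A$, $h(x)h(y)B$, $g(x)h(y)C$
multiplies $\Pi$ by $\prod_ig(x_i)h(x_i)$.
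\item[P3] Where the entries are holomorphic, so is
$\Pi/\prod_{i<j}(x_i-x_j)^2$. If $A,B,C$ are holomorphic at the origin, its
value there is $\Pf_n[A,B,C]$.
\item[P4] The terms of $\Pi$ containing $C_{11}$ sum to
$C_{11}\Pi(x_2,\ldots,x_n)$. No term contains more than two entries of the
block ${\cal K}(x_1,x_2)$, and those that contain two sum to
$(A_{12}B_{12}-C_{12}C_{21})\,\Pi(x_3,\ldots,x_n)$.
\end{itemize}
The first three follow from $\Pf(QMQ^T)=\det Q\,\Pf M$. For P3, take $Q$ to
replace the values at $x_1,\ldots,x_n$ by Newton's divided differences, in
each of the two components. Property P4 is read off from the expansion over
perfect matchings.

By P3, a substitution $x=x(\theta)$, $y=x(\theta')$ with $x(0)=0$ multiplies
$\Pf_n$ by $x'(0)^{n(n-1)}$. The change in P2 multiplies it by
$(g(0)h(0))^n$.

\section{The DASASM identity}
\label{sec:D}

\subsection{Main Result}

Let $M$ be a DASASM of order $2n$. For $i,j\le n$ put $X_{ij}=M_{ij}$ and
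$X'_{ij}=M_{i,2n+1-j}$. Both matrices are symmetric, and they determine $M$
because $M$ is invariant under a half-turn. Conversely, any two symmetric
matrices arise from a unique matrix that is symmetric in both diagonals. That
matrix is an ASM exactly when $X$ and $X'$ satisfy S2 and have complementary
row sums. Thus
\begin{equation}
\DA(2n)\ \longleftrightarrow\
\bigcup_{\epsilon}\,{\cal S}^\epsilon\times{\cal S}^{1-\epsilon},
\label{Eq-cut}
\end{equation}
and a generating function for this set is
\[
Z_n(\theta_1,\ldots,\theta_n)=
\big\langle\Psi(\theta_1,\ldots,\theta_n;\sigma),\
J\,\Psi(-\theta_1,\ldots,-\theta_n;\tau)\big\rangle .
\]

\begin{Theorem}
With $a$ and $b$ evaluated at $\theta+\theta'$, let
\begin{gather*}
A(\theta,\theta')=c\sin(\theta-\theta')\Big(\frac1a+\frac1b\Big),\qquad
B(\theta,\theta')=\frac{\sin(\theta-\theta')}{ab},\\
C(\theta,\theta')=\frac{2\sigma\,m(\theta)}a+\frac{2\tau\,m(-\theta)}b .
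\end{gather*}
Then $Z_n=W_n\,\Pi(\theta_1,\ldots,\theta_n)$, where
\begin{equation}
W_n=\prod_{i=1}^n\ell(\theta_i)\ell(-\theta_i)
\prod_{1\le i<j\le n}
\left(\frac{a(\theta_i+\theta_j)\,b(\theta_i+\theta_j)}
{\sin(\theta_i-\theta_j)}\right)^2 .
\end{equation}
\label{The-D}
\end{Theorem}

\begin{Proof}
We use induction on $n$, both sides being $1$ for $n=0$. Take
$\theta_2,\ldots,\theta_n$ generic.

\emph{Symmetry.} The function $Z_n$ is symmetric by Lemma~\ref{Lem-ex},
because $R(\delta)^TJR(-\delta)=J$. The function $W_n\Pi$ is symmetric by P1.
Both are also unchanged if all the $\theta_i$ are negated and $\sigma,\tau$
are interchanged. For $Z_n$ this is clear. For $\Pi$ the effect is to negate
$A$ and $B$, which is the case $g=-h=\sqrt{-1}$ of P2.

\emph{Degree.} The first row of an ASM of order $2n$ has exactly $2n-1$
zeros. Hence $Z_n\in{\cal H}_{2n-1}$ as a function of $\theta_1$.

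We show that the same holds for $W_n\Pi$. Since
$a(2\theta)=2\ell(\theta)m(\theta)$,
\begin{equation}
C(\theta,\theta)=\frac\sigma{\ell(\theta)}+\frac\tau{\ell(-\theta)}.
\label{Eq-Cdiag}
\end{equation}
The shift $\theta_1\mapsto\theta_1+\pi$ fixes $W_n$. It negates the second
row and column of the $2n\times2n$ matrix, and so negates $\Pi$. By
(\ref{Eq-Cdiag}) and P4, the poles of $\Pi$ are cancelled by zeros of $W_n$.
By P3 and antiperiodicity, the poles of $W_n$ are cancelled by zeros of
$\Pi$. As $|{\rm Im}\,\theta_1|\to\infty$ the first row of the matrix stays
bounded, the second row is $O(e^{-|{\rm Im}\,\theta_1|})$, and
$W_n=O(e^{2n|{\rm Im}\,\theta_1|})$. Therefore $W_n\Pi\in{\cal H}_{2n-1}$.

\emph{The value at $\theta_1=-\eta/2$.} Apply F1 to the first vector in $Z_n$
and F0 to the second. As $a(-u)=b(u)$, this gives
\[
Z_n=\sigma\,\ell(-\theta_1)\prod_{j>1}b(\theta_1+\theta_j)^2\
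Z_{n-1}(\theta_2,\ldots,\theta_n).
\]
In $W_n\Pi$ only the pole $\sigma/\ell(\theta_1)$ of $C_{11}$ contributes.
Moreover $a(\theta_1+\theta_j)=\sin(\theta_j-\theta_1)$ at this point. By P4,
$W_n\Pi$ satisfies the same recursion.

\emph{The value at $\theta_1=-\eta-\theta_2$.} Use the parametrisation
(\ref{Eq-curve}). Apply F2 to the first vector, and F0 twice to the second.
With
\[
\Lambda=c^2\,\ell(-\theta_1)\ell(-\theta_2)
\prod_{j>2}b(\theta_1+\theta_j)^2\,b(\theta_2+\theta_j)^2
\]
the result is
\[
Z_n=(\sigma^2-\sin^2\phi)\,\Lambda\,Z_{n-2}(\theta_3,\ldots,\theta_n).
\]
On the other side, $a(\theta_1+\theta_j)=\sin(\theta_j-\theta_2)$ and
$a(\theta_2+\theta_j)=\sin(\theta_j-\theta_1)$. Hence, as
$a=a(\theta_1+\theta_2)$ tends to $0$,
\begin{align}
W_n/a^2&\to-\frac{\sin^2\phi}{\sin^22\phi}\,\Lambda\,W_{n-2},\notag\\
a^2(A_{12}B_{12}-C_{12}C_{21})&\to\sin^22\phi-4\sigma^2\cos^2\phi
=-4\cos^2\phi\,(\sigma^2-\sin^2\phi).
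\label{Eq-resD}
\end{align}
By P4, $W_n\Pi$ again satisfies the same recursion.

By induction and the symmetries, the two sides agree at
$\theta_1=\pm\eta/2$ and at $\theta_1=\pm\eta-\theta_j$ for $j=2,\ldots,n$.
These $2n$ points are distinct modulo $\pi$, so the two sides are equal.
\end{Proof}

\subsection{Example}

For $n=1$ the theorem reads $Z_1=\sigma\ell(-\theta_1)+\tau\ell(\theta_1)$,
with one term for each permutation matrix of order $2$. For $n=2$ its
homogeneous form (\ref{Eq-D}) gives
\[
D_2(r,s,t)=(s+t)^2+2r+2rst .
\]
The first two terms come from six permutation matrices. The last comes from
\[
\begin{pmatrix}0&1&0&0\\1&-1&1&0\\0&1&-1&1\\0&0&1&0\end{pmatrix}
\]
and its mirror image. For $r=s=t=1$ and $n=4$, the coefficient matrices of
the three series in (\ref{Eq-D}) are
\[
\begin{pmatrix}0&2&1&1\\-2&0&2&2\\-1&-2&0&3\\-1&-2&-3&0\end{pmatrix},\
\begin{pmatrix}0&1&1&1\\-1&0&2&3\\-1&-2&0&4\\-1&-3&-4&0\end{pmatrix},\
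\begin{pmatrix}2&1&1&1\\0&3&3&4\\1&2&7&10\\1&4&9&21\end{pmatrix}.
\]
From their leading submatrices one finds, for $n=1,2,3,4$,
\[
D_n(1,s,s)=2s,\quad6s^2+2,\quad30s^3+22s,\quad250s^4+300s^2+18 .
\]
At $s=1$ these are the known values $2$, $8$, $52$ and $568$.

\subsection{Corollaries}
\label{subsec:Dcor}

From now on put
\begin{equation}
r=2\cos\eta,\qquad\sigma=s\sin(\eta/2),\qquad\tau=t\sin(\eta/2).
\label{Eq-par}
\end{equation}

\begin{Corollary}
With $A,B,C$ as in Theorem~\ref{The-D}, expanded in powers of $\theta$ and
$\theta'$,
\[
D_n(r,s,t)=(\sin\eta)^{n(n-1)}\,\Pf_n[A,B,C].
\]
\label{Cor-D}
\end{Corollary}

\begin{Proof}
Let all $\theta_i\to0$. Every off-diagonal zero then has weight $\sin\eta$,
and $c=r\sin\eta$. By (\ref{Eq-cut}),
$Z_n\to\sin^{2n}(\eta/2)\,(\sin\eta)^{n(n-1)}D_n$. By P3,
$W_n\Pi\to\sin^{2n}(\eta/2)\,(\sin\eta)^{2n(n-1)}\Pf_n[A,B,C]$.
\end{Proof}

To deduce Proposition~\ref{Prop-D}, set
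\[
x(\theta)=-\frac{\sin\theta}{\sin(\eta-\theta)},\qquad
\rho(\theta)=\frac{\sin(\eta-\theta)}{\sin\eta}.
\]
Write $x=x(\theta)$, $y=x(\theta')$ and
$\varrho=\rho(\theta)\rho(\theta')\sin\eta$. The addition formulae give
\begin{gather*}
a(\theta+\theta')=\varrho\,E,\qquad b(\theta+\theta')=\varrho\,(1-xy),\qquad
\sin(\theta-\theta')=\varrho\,(y-x),\\
m(\theta)=\rho(\theta)\cos(\eta/2)\,(1+(1-r)x),\qquad
m(-\theta)=\rho(\theta)\cos(\eta/2)\,(1-x).
\end{gather*}
So the functions in Theorem~\ref{The-D} arise from the series in
(\ref{Eq-D}) by this substitution, followed by P2 with $g=\sqrt{\sin\eta}$
and $h=1/(g\rho)$. Here $g(0)h(0)=1$ and $x'(0)=-1/\sin\eta$, so
Corollary~\ref{Cor-D} becomes (\ref{Eq-D}). Both sides of (\ref{Eq-D}) are
polynomials in $r,s,t$, so the restriction on $\eta$ may be dropped. This
proves Proposition~\ref{Prop-D}.

\section{The TSASM identity}
\label{sec:T}

\subsection{Main Result}

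The central row and column of a TSASM of order $2m+1$ are
$(1,-1,1,\ldots,1)$. The matrix is determined by its upper left $m\times m$
block, which can be any member of ${\cal S}^{(0,1,0,1,\ldots)}$. The first row
and column of that block vanish, and when $m$ is odd we delete them. This
gives bijections onto sets of $2n\times2n$ matrices,
\begin{equation}
\TS(4n+1)\longleftrightarrow{\cal S}^{(0,1,\ldots,0,1)},\qquad
\TS(4n+3)\longleftrightarrow{\cal S}^{(1,0,\ldots,1,0)}.
\label{Eq-cutT}
\end{equation}
We treat both at once by joining consecutive rows with U-turns. For a
parameter $\beta$ let
\[
u(\theta)=\sin(\beta+\eta+\theta)\ket{01}+\sin(\beta-\eta-\theta)\ket{10},
\]
\[
Y_n(\theta_1,\ldots,\theta_n)=
\big\langle u(\theta_1)\otimes\cdots\otimes u(\theta_n),\
\Psi(\theta_1,-\theta_1,\ldots,\theta_n,-\theta_n;\sigma)\big\rangle .
\]
Let $F(x,y)$ be as in Proposition~\ref{Prop-T}, with $r=2\cos\eta$, and put
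\[
\nu=\sin^2\eta,\qquad\gamma=\beta-\frac\eta2,\qquad
x_i=\frac{\sin^2\theta_i}\nu,\qquad U(x,y)=\frac{1-\nu(x+y)}{\cos\eta}.
\]

\begin{Theorem}
Let
\begin{gather*}
A(x,y)=\frac{\nu\,(y-x)(U-\cos2\gamma)}{8F},\qquad B(x,y)=\frac{y-x}F,\\
C(x,y)=\sigma\,\frac{(1+U)\sin\gamma+(y-x)\sin\eta\cos\gamma}{2F}.
\end{gather*}
Then $Y_n=\prod_{i=1}^n\sin(2\eta+2\theta_i)\cdot
\widetilde W_n\,\Pi(x_1,\ldots,x_n)$, where
\begin{equation}
\widetilde W_n=(4\cot\eta)^n\prod_{i=1}^n\ell(\theta_i)\ell(-\theta_i)
\prod_{1\le i<j\le n}\left(\frac{\nu\,F(x_i,x_j)}{x_i-x_j}\right)^2 .
\end{equation}
\label{The-T}
\end{Theorem}

\begin{Proof}
Again we use induction, with $\theta_2,\ldots,\theta_n$ generic.

\emph{Symmetry.} We show that $Y_n$ is symmetric in $\theta_1$ and
$\theta_2$. The same argument applies to any adjacent pair. Put
$w(\theta_1,\theta_2)=R_2(\theta_1+\theta_2)\,u(\theta_1)\otimes u(\theta_2)$.
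By Lemma~\ref{Lem-ex},
\begin{equation}
Y_n=\big\langle w(\theta_1,\theta_2)\otimes u(\theta_3)\otimes\cdots,\
\Psi(\theta_1,\theta_2,-\theta_1,-\theta_2,\theta_3,-\theta_3,\ldots)
\big\rangle .
\label{Eq-Yw}
\end{equation}
By the same lemma it suffices to prove, with $\delta=\theta_1-\theta_2$, that
\begin{equation}
R_1(\delta)\,w(\theta_2,\theta_1)=R_3(\delta)\,w(\theta_1,\theta_2).
\label{Eq-wRE}
\end{equation}
Write $u(\theta_i)=p_i\ket{01}+q_i\ket{10}$ and
$d=\sin(2\eta+\theta_1+\theta_2)$. The components of $w$ at $0011$ and $1100$
are $-p_1p_2\sin(\theta_1+\theta_2)/d$ and $-q_1q_2\sin(\theta_1+\theta_2)/d$.
They are symmetric, so they satisfy (\ref{Eq-wRE}). The other nonzero
components form the matrix
\[
H=\frac1d\begin{pmatrix}c\,p_1p_2&d\,p_1q_2\\d\,q_1p_2&c\,q_1q_2\end{pmatrix},
\]
whose rows give the values $01,10$ of the first two bits, and whose columns
give those of the last two. Interchanging $\theta_1$ and $\theta_2$
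transposes $H$. Thus (\ref{Eq-wRE}) says that $HR(\delta)$ is symmetric, that
is,
\[
d\,(p_1q_2-q_1p_2)=\sin\delta\,(p_1p_2-q_1q_2).
\]
Both sides equal $d\sin\delta\sin2\beta$.

\emph{Degree.} The addition formulae give
\[
\sin(2\eta+2\theta)\,R(2\theta)\,u(-\theta)=\sin(2\eta-2\theta)\,u(\theta).
\]
By Lemma~\ref{Lem-ex} it follows that
\[
\sin(2\eta+2\theta_1)\,Y_n(-\theta_1,\theta_2,\ldots)
=\sin(2\eta-2\theta_1)\,Y_n(\theta_1,\theta_2,\ldots).
\]
The two sines have no common zero, since $\sin4\eta\ne0$. So the symmetric
function $\widehat Y_n=Y_n/\prod_i\sin(2\eta+2\theta_i)$ is even and entire in
each variable.

Now consider a matrix $X$ contributing to $Y_n$. The weight of $X_{12}$ does
not depend on $\theta_1$. The $4n-2$ entries of the first two rows other than
$X_{12}$ and $X_{21}$ have sum $1-2X_{12}$, so an odd number of them are
nonzero. Including the factor from $u(\theta_1)$, we obtain
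$Y_n\in{\cal H}_{4n-2}$. Hence $\widehat Y_n$ is an even element of
${\cal H}_{4n-4}$, that is, a polynomial in $x_1$ of degree at most $2n-2$.

For the other side, put $\hat b(\theta,\theta')=b(\theta+\theta')b(\theta-\theta')$.
Then
\begin{equation}
\nu^2F(x_i,x_j)=\hat b(\theta_i,\theta_j)\,\hat b(-\theta_i,\theta_j)
=\hat b(\theta_i,\theta_j)\big(\sin^2(\eta+\theta_i)-\sin^2\theta_j\big).
\label{Eq-F}
\end{equation}
In particular
$\nu F(x_1,x_1)=4\ell(\theta_1)\ell(-\theta_1)m(\theta_1)m(-\theta_1)$. Also
$1+U(x_1,x_1)=2m(\theta_1)m(-\theta_1)/\cos\eta$. Therefore
\begin{equation}
C_{11}=\frac{\sigma\nu\sin\gamma}{4\cos\eta\ \ell(\theta_1)\ell(-\theta_1)},
\qquad\ell(\theta_1)\ell(-\theta_1)=\sin^2(\eta/2)-\nu x_1 .
\label{Eq-CdiagT}
\end{equation}
By P3 and P4, $\widetilde W_n\Pi$ is a polynomial in $x_1$. As $x_1\to\infty$
the first row of the matrix is bounded, the second is $O(1/x_1)$, and
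$\widetilde W_n=O(x_1^{2n-1})$. So this polynomial also has degree at most
$2n-2$.

\emph{The value at $\theta_1=-\eta/2$.} By F1 only the term
$q_1\ket{10}$ of $u(\theta_1)$ contributes, and here $q_1=\sin\gamma$.
Applying F1 and then F0 gives
\[
Y_n=\sigma\nu\sin\gamma\prod_{j>1}\hat b(\theta_1,\theta_j)^2\
Y_{n-1}(\theta_2,\ldots,\theta_n).
\]
At this point (\ref{Eq-F}) reads
$\nu F(x_1,x_j)/(x_1-x_j)=\hat b(\theta_1,\theta_j)$, and
$\sin(2\eta+2\theta_1)=\sin\eta$. By (\ref{Eq-CdiagT}) and P4, the right hand
side of the theorem satisfies the same recursion.

\emph{The value at $\theta_1=-\eta-\theta_2$.} Use (\ref{Eq-curve}) in
(\ref{Eq-Yw}). By F2 only the component of $w$ at $1100$ contributes, and it
equals
\[
q_1q_2=\sin(\gamma-\phi)\sin(\gamma+\phi).
\]
Apply F2, and then F0 twice. With
\[
\Lambda=a(2\phi)\,b(2\phi)\,\ell(-\theta_1)\ell(-\theta_2)
\prod_{j>2}\hat b(\theta_1,\theta_j)^2\,\hat b(\theta_2,\theta_j)^2
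\]
this gives
\begin{equation}
Y_n=c^2\nu\,q_1q_2\,(\sigma^2-\sin^2\phi)\,\Lambda\,
Y_{n-2}(\theta_3,\ldots,\theta_n).
\label{Eq-recT}
\end{equation}

On the other side, (\ref{Eq-curve}) implies that $F=F(x_1,x_2)$ vanishes,
that $U(x_1,x_2)=\cos2\phi$, and that $(x_2-x_1)\sin\eta=\sin2\phi$. Hence
\begin{equation}
F^2A_{12}B_{12}\to q_1q_2\sin^2\phi\cos^2\phi,\qquad
F^2C_{12}C_{21}\to q_1q_2\,\sigma^2\cos^2\phi .
\label{Eq-resT}
\end{equation}
By (\ref{Eq-F}), $\nu F(x_1,x_j)=(x_2-x_j)\hat b(\theta_1,\theta_j)$, and
similarly with $1$ and $2$ interchanged. Moreover
$\sin(2\eta+2\theta_1)\sin(2\eta+2\theta_2)=a(2\phi)b(2\phi)$. Thus
\[
a(2\phi)b(2\phi)\,\frac{\widetilde W_n}{F^2}\to
-16\cot^2\eta\,\frac{\nu^3\sin^2\phi}{\sin^22\phi}\,\Lambda\,\widetilde W_{n-2}
=-\frac{c^2\nu}{\cos^2\phi}\,\Lambda\,\widetilde W_{n-2}.
\]
By P4 and (\ref{Eq-resT}), the right hand side of the theorem satisfies
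(\ref{Eq-recT}).

By induction, symmetry and evenness, $\widehat Y_n$ and $\widetilde W_n\Pi$
agree at $\theta_1=-\eta/2$ and at $\theta_1=-\eta\pm\theta_j$ for
$j=2,\ldots,n$. These give $2n-1$ distinct values of $x_1$, so the two
polynomials are equal.
\end{Proof}

\subsection{Example}

For $n=1$ the theorem gives
$Y_1=\sigma\sin\eta\sin\gamma\sin(2\eta+2\theta_1)$. For $N=9$,
Proposition~\ref{Prop-T} gives $T_9=s^2+r+rs^2+r^2s^2$. After the zero first
row and column are deleted, the corresponding upper left blocks are
\[
\begin{pmatrix}1&0&0\\0&0&0\\0&0&1\end{pmatrix},\
\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix},\
\begin{pmatrix}0&1&0\\1&-1&0\\0&0&1\end{pmatrix},\
\begin{pmatrix}0&0&1\\0&1&-1\\1&-1&1\end{pmatrix}.
\]
For $N=5,7,9,11,13,15$ the Pfaffians at $r=1$ are
\[
s,\quad2s,\quad3s^2+1,\quad11s^2+2,\quad26s^3+20s,\quad170s^3+78s .
\]
At $s=1$ these are the known values $1,2,4,13,46,248$~\cite{R00,BH95}.

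\subsection{Corollaries}

Proposition~\ref{Prop-T} is the homogeneous limit of Theorem~\ref{The-T}. For
$\beta=\eta$ we have $u(0)=c\ket{01}$, and for $\beta=\pi-\eta$ we have
$u(0)=c\ket{10}$. By (\ref{Eq-cutT}) and (\ref{Eq-par}),
\[
Y_n(0,\ldots,0)=c^n\sin^{2n}(\eta/2)\,(\sin\eta)^{n(2n-1)}\,T_N(r,s),
\]
with $N=4n+1$ and $N=4n+3$, respectively. The theorem, P3 and P2 give
\[
T_N(r,s)=g^n\Pf_n[A,B,C]=\Pf_n[g^2A,B,gC],\qquad g=2r/\nu .
\]
For $\gamma=\eta/2$, using $\nu=1-r^2/4$, we find
\[
g^2FA=r(y-x)(1-x-y),\qquad
gFC=s\Big(1-\big(1-\tfrac r2\big)(x+y)\Big)+s\,\tfrac r2(y-x).
\]
Passing to $\gamma=\pi-3\eta/2$ multiplies $\sin\gamma$ by $1+r$, multiplies
$\cos\gamma$ by $1-r$, and decreases $\cos2\gamma$ by $2r\nu$. So the two
summands of $gFC$ are multiplied by $1+r$ and $1-r$, respectively, and
$r^3(y-x)$ is added to $g^2FA$. These are the series of
Proposition~\ref{Prop-T}, which follows for all $r$ by polynomiality.

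\begin{Corollary}
For each of the eight symmetry classes, the number of ASMs of order $N$ in
the class can be computed in time polynomial in $N$.
\end{Corollary}

\begin{Proof}
At $r=s=t=1$ the entries in Propositions~\ref{Prop-D} and~\ref{Prop-T} are
Taylor coefficients of fixed rational functions, and are integers with $O(N)$
digits. Each Pfaffian is the non-negative square root of a determinant of
size at most $N$. The other cases are covered by the formulae
in~\cite{Z96,K02,O06,RS06,BFK17,BFK23}.
\end{Proof}

\section{Connection to Toeplitz Determinants}
\label{sec:asy}

In this section $\eta=\pi/3$, so that $r=1$ and $\sigma=s/2$. Let $P_n(s)$ be
any one of
\[
D_n(1,s,s),\qquad T_{4n+1}(1,s),\qquad T_{4n+3}(1,s).
\]
This polynomial has non-negative coefficients. By the Pfaffian formulae its
degree is at most $n$, and the coefficient $h_n$ of $s^n$ is the determinant
of the $n\times n$ coefficient matrix of the third series at $s=1$. For
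${\rm Re}\,s>0$ define the harmonic function
\begin{equation}
f(s)=\frac12\int_{-\infty}^\infty\log\big|s^2+4\sinh^2k\big|\,d\omega(k),
\qquad d\omega(k)=\frac{3\,dk}{\pi\cosh3k}.
\end{equation}

\begin{Theorem}
For every $s>0$,
$\displaystyle\lim_{n\to\infty}\frac1n\log\frac{P_n(s)}{h_n}=f(s)$.
\label{The-asy}
\end{Theorem}

We first evaluate $h_n$. We then obtain an upper bound of Szeg\H o type for
complex $s$, and use positivity of the coefficients to show that it is
attained.

\subsection{Leading coefficients}

Write $(x)_j=x(x+1)\cdots(x+j-1)$. Let $\Delta_0(\mu)=2$, and for $j\ge1$ let
\begin{align*}
\Delta_{2j}(\mu)&=\frac{(\mu+2j+2)_j\,(\frac\mu2+2j+\frac32)_{j-1}}
{(j)_j\,(\frac\mu2+j+\frac32)_{j-1}},\\
\Delta_{2j-1}(\mu)&=\frac{(\mu+2j)_{j-1}\,(\frac\mu2+2j+\frac12)_{j}}
{(j)_j\,(\frac\mu2+j+\frac12)_{j-1}}.
\end{align*}
Andrews~\cite{A79}, and Mills, Robbins and Rumsey~\cite{MRR87}, proved
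respectively that
\begin{align}
\det_{0\le i,j<n}\left(\delta_{ij}+\binom{\mu+i+j}i\right)
&=\prod_{k=0}^{n-1}\Delta_k(\mu),\label{Eq-And}\\
\det_{0\le i,j<n}\binom{\mu+i+j}{2i-j}
&=2^{-n}\prod_{k=0}^{n-1}\Delta_{2k}(2\mu).\label{Eq-MRR}
\end{align}

The determinant $h_n$ is unchanged if the series is multiplied by a power
series in one variable with constant term $1$. It is also unchanged by the
substitution $x\mapsto x/(1+x)$, $y\mapsto y/(1+y)$. For DASASMs, division by
$1-x$ shows that $h_n$ is (\ref{Eq-And}) with $\mu=1$.

For TSASMs these operations turn $(1-x)/F$ and $(2-x-y)/F$ into $(1+x)/Q$ and
$(2+x+y)/Q$, where $Q=1-3xy-x^2y-xy^2$. Now
\[
[x^iy^j]\,\frac{1+x}Q=\binom{i+j+1}{2i-j};
\]
compare~\cite{GX06}. This is immediate if $i=0$ or $j=0$, and otherwise the
required recurrence follows from $(1+z)^3=3z(1+z)+z^3+1$. Adding the
transposed identity gives
$[x^iy^j]\,(2+x+y)/Q=\binom{i+j+2}{2i-j+1}$. So for $N=4n+1$, $h_n$ is
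(\ref{Eq-MRR}) with $\mu=1$. For $N=4n+3$ it is (\ref{Eq-MRR}) with $\mu=0$
and size $n+1$, since the first row of that matrix is $(1,0,\ldots,0)$.
Related product formulae for DASASMs of odd order with extreme diagonals were
found in~\cite{ABF20}.

Stirling's formula gives $\Delta_k(\mu)=\kappa^{2k+\mu+1}(1+O(1/k))$. In the
three cases, in order, we conclude that
\begin{equation}
h_n=\kappa^{en(n-1)}\,\lambda^n\,n^{O(1)},\qquad
(e,\lambda)=(1,\kappa^2),\ (2,\kappa^3/2),\ (2,\kappa^5/2).
\label{Eq-hn}
\end{equation}

\subsection{Two lemmas}

For a non-negative function $\chi$ on the unit circle, let $\GM(\chi)$ be its
geometric mean, that is, the exponential of the average of $\log\chi$.

\begin{Lemma}
Let $L(z,w)=\sum_{p,q\ge0}L_{pq}z^pw^q$, where the $L_{pq}$ are $2\times2$
matrices with $\sum\|L_{pq}\|<\infty$. Let $M_n$ have blocks
$[z^iw^j]\,L(z,w)/(1-zw)$ for $0\le i,j<n$. Then
\[
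\limsup_{n\to\infty}|\det M_n|^{1/n}\le\GM\big(|\det L(z,\bar z)|\big).
\]
\label{Lem-Sz}
\end{Lemma}

\begin{Proof}
We use the classical comparison with a circulant. If $S$ is the $n\times n$
lower shift matrix, then $M_n=\sum S^p(S^T)^q\otimes L_{pq}$. Define $M_n'$ by
the same sum with the cyclic shift in place of $S$. Both matrices have norm
at most $\sum\|L_{pq}\|$. Their $(p,q)$ terms differ by a matrix of rank at
most $2\min(n,p+q)$ and norm at most $2\|L_{pq}\|$. By dominated convergence
the trace norm of $M_n-M_n'$ is $o(n)$.

For Hermitian matrices $H,H'\ge\varepsilon>0$ one has
$|\log\det H-\log\det H'|\le\|H-H'\|_1/\varepsilon$. Hence
\[
2\log|\det M_n|\le\log\det(M_n^*M_n+\varepsilon)
=\log\det(M_n'^*M_n'+\varepsilon)+o(n).
\]
The matrix $M_n'$ is unitarily equivalent to the direct sum of the
$L(z,\bar z)$ with $z^n=1$. After division by $n$, the last expression is
therefore a Riemann sum for the average of
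$\log\det(L^*L+\varepsilon)$, up to $o(1)$. Let $n\to\infty$ and then
$\varepsilon\downarrow0$.
\end{Proof}

\begin{Lemma}
Let $p_n$ be monic of degree $n$ with non-negative coefficients, and put
$g_n=\frac1n\log|p_n|$. If $\limsup g_n(s)\le f(s)$ whenever
${\rm Re}\,s>0$, then $g_n(s)\to f(s)$ for all $s>0$.
\label{Lem-pot}
\end{Lemma}

\begin{Proof}
The $g_n$ are subharmonic on the right half-plane. They are locally uniformly
bounded above, because $g_n(s)\le g_n(s_0)$ for $|s|\le s_0$. Also
$g_n(s)\ge\log s$ for $s>0$. By the compactness theorem for subharmonic
functions~\cite[Theorem 4.1.9]{H83}, every subsequence has a further
subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function $g$,
and along it $\limsup g_n\le g$ everywhere, with equality almost everywhere.
Thus $g\le f$ almost everywhere, and hence everywhere by the sub-mean value
property. So $f-g$ is non-negative and superharmonic. For $s>0$,
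\[
f(s)-g(s)\le f(s)-\log s\le\frac2{s^2}\int\sinh^2k\,d\omega(k)=O(s^{-2}).
\]

Suppose that $f-g$ is not identically zero. It then has a positive minimum on
the circle $|s-1|=1/2$. Outside that circle the minimum principle gives
$f-g\ge\varepsilon\log|(s+1)/(s-1)|$ for some $\varepsilon>0$. The right hand
side is asymptotic to $2\varepsilon/s$ on the positive axis, which is a
contradiction. Hence $g_n\to f$ in $L^1_{\rm loc}$.

Finally let $0<\delta<s/2$. The mean of $g_n$ over the disc with centre
$s-\delta$ and radius $\delta$ is at most $g_n(s)$, and it tends to
$f(s-\delta)$. Letting $\delta\to0$ gives $\liminf g_n(s)\ge f(s)$.
\end{Proof}

By Lemma~\ref{Lem-pot} and (\ref{Eq-hn}), Theorem~\ref{The-asy} will follow
once we show that
\begin{equation}
\limsup_{n\to\infty}\big|\kappa^{-en(n-1)}P_n(s)\big|^{1/n}
\le\lambda\exp f(s)\qquad({\rm Re}\,s>0).
\label{Eq-upper}
\end{equation}

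\subsection{DASASM case}

The map $z=\tan(3\theta/2)$ takes the strip $|{\rm Re}\,\theta|<\pi/6$
conformally onto the unit disc. At a boundary point $\theta=\pm\pi/6+ik$ we
have $|1+z^2|=2/\cosh3k$. The uniform measure on the circle therefore induces
the measure $\omega$ on $k$.

We need some geometric means. Since $\GM(|1+z^2|)=1$, we have
$\GM(\cosh3k)=2$. Next, suppose that $q$ is holomorphic and zero-free on the
closed strip, with $\log|q|=O(1+|{\rm Im}\,\theta|)$. Then $\log|q|$ is the
Poisson integral of its boundary values, so
\begin{equation}
\GM(|q|)=|q(0)|.
\label{Eq-outer}
\end{equation}
For $q=\sin(3\theta/2)/\sin\theta$ and $q=\cos\theta$, the boundary values of
$|q|^2$ are $2\cosh k$ and $\frac34+\sinh^2k$. As
$1+4\sinh^2k=\cosh3k/\cosh k$, we obtain
\begin{equation}
\GM(\cosh k)=\tfrac98,\quad\GM(\tfrac34+\sinh^2k)=1,\quad
\GM(1+4\sinh^2k)=\tfrac{16}9 .
\label{Eq-GM}
\end{equation}

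Let ${\cal K}$ be the kernel of Theorem~\ref{The-D} with $\sigma=\tau=s/2$,
regarded as a function of $z$ and $w=\tan(3\theta'/2)$. For a large integer
$d$ put
\[
L(z,w)=(1+z^2)^d(1+w^2)^d(1-zw)\,{\cal K}.
\]
Since $\frac32\sin\eta=\kappa$, Corollary~\ref{Cor-D} and P2 give
$P_n(s)^2=\kappa^{2n(n-1)}\det M_n$, with $M_n$ as in Lemma~\ref{Lem-Sz}.

To check the hypothesis of that lemma, note that
\[
1-zw=\cos\tfrac32(\theta+\theta')\,(1+z^2)^{1/2}(1+w^2)^{1/2}.
\]
The function $\xi(u)=\cos(3u/2)/(a(u)b(u))$ is holomorphic and bounded for
$|{\rm Re}\,u|\le\pi/2$, so its derivatives are bounded for
$|{\rm Re}\,u|\le\pi/3$. Each entry of $L$ is the product of
$((1+z^2)(1+w^2))^{d+1/2}$, of $\xi(\theta+\theta')$, and of a trigonometric
polynomial. In the disc, $e^{|{\rm Im}\,\theta|}$ and the derivatives of
$\theta(z)$ grow at most like powers of $1/|1+z^2|$. So for large $d$ the
derivatives $\partial_z^i\partial_w^jL$ with $i,j\le2$ are bounded on the
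bidisc. Cauchy's estimates give $\|L_{pq}\|=O((1+p)^{-2}(1+q)^{-2})$.

Now take $\theta=-\pi/6+ik$ and $w=\bar z$. This is (\ref{Eq-curve}) with
$\phi=ik$, and there $(1-zw)/a(\theta+\theta')$ takes the value
$\frac32|1+z^2|$. By (\ref{Eq-resD}),
\[
\det L(z,\bar z)=\Big(\tfrac32\,|1+z^2|^{2d+1}\cosh k\Big)^2
\big(s^2+4\sinh^2k\big).
\]
The same holds for $\theta=\pi/6+ik$, by the symmetry $\theta\mapsto-\theta$.
By (\ref{Eq-GM}) the quantity being squared has geometric mean
$\frac32\cdot\frac98=\kappa^2$. Lemma~\ref{Lem-Sz} now gives
(\ref{Eq-upper}).

\subsection{TSASM case}

Let ${\cal K}$ be the kernel formed from either triple in
Proposition~\ref{Prop-T}, with $x=\frac43\sin^2\theta$ and
$y=\frac43\sin^2\theta'$. We expand in the variables $z^2$ and $w^2$. Here $x$
is a holomorphic function of $z^2$, with derivative $\kappa^{-2}$ at the
origin. Put
\[
L(z^2,w^2)=(1+z^2)^d(1+w^2)^d(1-z^2w^2)\,{\cal K}.
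\]
Then $P_n(s)^2=\kappa^{4n(n-1)}\det M_n$. By (\ref{Eq-F}),
\[
\frac{1-z^2w^2}F=\tfrac9{16}(1+z^2)(1+w^2)\,
\xi(\theta+\theta')\,\xi(\theta-\theta'),
\]
so the coefficients of $L$ are absolutely summable for large $d$, as before.

As $\theta=-\pi/6+ik$ runs along one side of the strip, $z^2$ runs once round
the circle, and the induced measure on $k$ is again $\omega$. Take
$w=\bar z$, so that $y=\bar x$. We have $\xi(-\pi/3)=\sqrt3$ and
$a(2ik)b(2ik)=(1+4\sinh^2k)(\frac34+\sinh^2k)$. Therefore
$(1-z^2w^2)/F$ takes the value
\[
\chi=\frac{9\sqrt3}{16}\cdot
\frac{|1+z^2|^2\cosh3k}{(1+4\sinh^2k)(\frac34+\sinh^2k)},
\qquad\GM(\chi)=\frac{81\sqrt3}{128}=\frac{\kappa^3}2 .
\]
Let $\psi=1-x$ if $N=4n+1$, and $\psi=2-x-y$ if $N=4n+3$. By (\ref{Eq-resT}),
the ratio $A_{12}B_{12}/(C_{12}C_{21})$ takes the value $-4\sinh^2k/s^2$.
Hence
\[
\det L(z^2,\bar z^2)=\big(|1+z^2|^{2d}\,\chi\,|\psi|\big)^2
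\big(s^2+4\sinh^2k\big).
\]
In the first case $\GM(|\psi|)=1$ by (\ref{Eq-outer}). In the second case
$\psi=\frac43\cosh^2k$, so $\GM(|\psi|)=\kappa^2$. Lemma~\ref{Lem-Sz} gives
(\ref{Eq-upper}) with $\lambda=\kappa^3/2$ and $\lambda=\kappa^5/2$,
respectively. This completes the proof of Theorem~\ref{The-asy}.

\subsection{Corollaries}

It remains to deduce Proposition~\ref{Prop-asy}. By (\ref{Eq-GM}),
$f(1)=\log(4/3)$. Theorem~\ref{The-asy} and (\ref{Eq-hn}) show that, up to
factors $e^{o(n)}$, the three values of $P_n(1)$ are
\[
\kappa^{n^2}3^{n/2},\qquad\kappa^{2n^2+n}(2/3)^n,\qquad
\kappa^{2n^2+3n}(2/3)^n .
\]
With $N=2n$, $4n+1$ and $4n+3$, respectively, this is (\ref{Eq-asy}).

Let $I_n$ be the exponent of $s$ in the weight of a uniformly random matrix of
the class. Then $\frac1n\log{\mathbb E}\,s^{I_n}\to f(s)-f(1)$ for all $s>0$.
Markov's inequality, applied with $s$ slightly larger and slightly smaller
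than $1$, shows that $I_n/n$ tends in probability to
\[
f'(1)=\frac3\pi\int_{-\infty}^\infty\frac{\cosh k}{\cosh^23k}\,dk=\frac23 .
\]
Here we used
$\int_{-\infty}^\infty\cosh(\alpha u)\cosh^{-2}u\,du=\pi\alpha/\sin(\pi\alpha/2)$
with $\alpha=1/3$. The two diagonals of a DASASM of order $2n$ have $4n$
entries, of which $2I_n$ are nonzero. Those of a TSASM have $8n+O(1)$ entries,
of which $4I_n+1$ are nonzero. In both cases the proportion tends to $1/3$,
and Proposition~\ref{Prop-asy} is proved.

\end{document}
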